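# The Paulsen problem for arbitrary frame operators and norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the squared distance from an arbitrary real or complex frame to the frames with prescribed frame operator $S$ and prescribed norms. The bound is linear in the total ($\ell^1$) error. Its constant does not depend on the number of vectors, on their norms, or on the multiplicities of the eigenvalues of $S$. For every $S$ we determine the best constant up to a fixed power. We also prove the bound $8\varepsilon d$, which is of optimal order, for the real Paulsen problem. Both results follow from a metric form of the convexity theorem for moment maps.

## 1. Introduction

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$; over $\mathbb R$, "unitary" means orthogonal. We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|\cdot\|_1$ for the $\ell^1$ or trace norm, and $\operatorname{spec}$ for the nonincreasing list of eigenvalues. For a $d\times d$ matrix $S\ge0$ and $a\in\mathbb R^n_{\ge0}$, put
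$$\mathcal F(S,a)=\{G\in\mathbb F^{d\times n}: GG^*=S,\ \operatorname{diag}G^*G=a\}.$$
By the Schur–Horn theorem, this set is nonempty exactly when $a$ is majorized by $\operatorname{spec}S$, after padding with zeros.

Massey, Rios and Stojanoff [MRS] determined the frames with squared norms $a$ whose frame operator best approximates a given matrix. Their motivation was a *proximity problem*: find a sharp bound for the distance from a given frame to the optimal ones. The optimal frames form a union of sets $\mathcal F(S,a)$. The underlying question is therefore how far a frame can be from $\mathcal F(S,a)$ when it nearly satisfies the defining equations.

### Previous results

The case $S=I$, $a_j=d/n$ is the Paulsen problem. There one assumes that $F=[f_1\cdots f_n]$ satisfies
$$(1-\varepsilon)I\le FF^*\le(1+\varepsilon)I,\qquad (1-\varepsilon)\tfrac dn\le\|f_j\|^2\le(1+\varepsilon)\tfrac dn. \tag{1}$$
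The squared distance to $\mathcal F(I,a)$ can be of order $\varepsilon d$, and Cahill and Casazza [CC] asked whether $O(\varepsilon d)$ always holds.

- Kwok, Lau, Lee and Ramachandran [KLLR] proved $O(\varepsilon d^{13/2})$. Hamilton and Moitra [HM] proved $O(\varepsilon d^2)$.
- Ramachandran [R] proved $O(\varepsilon d)$ in restricted ranges of the parameters. Ramachandran and Lau [RL] have announced the unrestricted real bound, with a proof to appear.
- Mixon, Needham and Shonkwiler [MNS] proved $3\varepsilon d$ over $\mathbb C$. As they explain, their argument does not apply over $\mathbb R$.

For general spectra, Chen and Li [CL] proved a local square-root perturbation bound for the Schur–Horn theorem, with constants depending on the matrix. Tam [T] studies path lifting for the same map. I know of no earlier dimension-free estimate for general $S$ and $a$.

### New results

Let $\lambda_1>\dots>\lambda_m$ be the *distinct* nonzero eigenvalues of $S\neq0$, and put $\lambda_{m+1}=0$. Define
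$$\Gamma(S)=\sum_{k=1}^m\frac{\lambda_k}{\lambda_k-\lambda_{k+1}},\qquad \operatorname{err}(F)=\|FF^*-S\|_1+\|\operatorname{diag}F^*F-a\|_1 .$$
Throughout, $C$ denotes an absolute constant.

**Theorem A.** *Suppose $\mathcal F(S,a)\ne\emptyset$, and let $F\in\mathbb F^{d\times n}$ be arbitrary.*

1. *We have* $\operatorname{dist}(F,\mathcal F(S,a))^2\le Cm^{34}\,\Gamma(S)\operatorname{err}(F)$.
2. *There is $G$ with $\operatorname{spec}GG^*=\operatorname{spec}S$ and $\operatorname{diag}G^*G=a$ such that*
$$\|F-G\|^2\le Cm^{35}\big(\|\operatorname{spec}FF^*-\operatorname{spec}S\|_1+\|\operatorname{diag}F^*F-a\|_1\big).$$
3. *Let $K(S)$ be the least constant such that $\operatorname{dist}(F,\mathcal F(S,a))^2\le K(S)\operatorname{err}(F)$ for all $n$, all feasible $a$ and all $F$. Then $K(S)\ge\Gamma(S)/2$.*

Since $m\le\Gamma(S)$, we get $\Gamma(S)/2\le K(S)\le C\,\Gamma(S)^{35}$ for every $S$. For bounded $m$, part 1 is sharp up to a constant factor. Part 2 involves no spectral gaps.

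For $S=I$, part 1 says $\operatorname{dist}^2\le C\operatorname{err}(F)$, for all feasible norms. Under (1) we have $\operatorname{err}(F)\le2\varepsilon d$, so this contains the bound $O(\varepsilon d)$ over both fields. It is stronger even for equal norms, since it uses the total error and not the worst error. For instance, it remains informative when a few of the vectors vanish.

Theorem A also answers the proximity problem of [MRS]. Let $S_*$ be the frame operator of any optimal frame; [MRS] computes its eigenvalues. Every member of $\mathcal F(S_*,a)$ is optimal. Hence every $F$ with squared norms $a$ satisfies
$$\operatorname{dist}(F,\text{optimal frames})^2\le K(S_*)\,\|FF^*-S_*\|_1 .$$

For the classical problem we obtain small constants. Set
$$\kappa=1\ \text{ if }\mathbb F=\mathbb C,\qquad \kappa=2\ \text{ if }\mathbb F=\mathbb R .$$

**Theorem B.** *If $F\in\mathbb F^{d\times n}$ satisfies (1) with $0<\varepsilon<1$, there is an equal-norm Parseval frame $G\in\mathbb F^{d\times n}$ with*
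$$\|F-G\|^2\le\min\Big\{8,\ \varepsilon+\frac{2\kappa\sqrt{1+\varepsilon}}{1-\varepsilon}\Big\}\,\varepsilon d .$$

The point of Theorem B is the real case, for which I know of no earlier written proof of the unrestricted $O(\varepsilon d)$ bound.

Both theorems rest on a general result. Let $\mathcal G=\prod_i GL(n_i,\mathbb C)$ act on $\mathbb C^N$ by a rational representation in which unitary tuples act unitarily. If $\mathbb F=\mathbb R$, assume also that real tuples act by real matrices. Put $V=\mathbb F^N$.

A tuple $Y$ of Hermitian matrices acts by the Hermitian operator $Yx=\frac{d}{dt}e^{tY}x|_{t=0}$. The *moment map* sends $x$ to the Hermitian tuple $\mu(x)$ defined by
$$\langle\mu(x),Y\rangle:=\sum_i\operatorname{tr}(\mu_i(x)Y_i)=\langle Yx,x\rangle .$$
If $\mathbb F=\mathbb R$ and $x\in V$, then $\mu(x)$ is real, because a purely imaginary $Y$ acts as $i$ times a real skew-symmetric matrix. Call a tuple *central* if its components are scalar matrices. Spectra of tuples are taken componentwise.

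**Theorem C (metric convexity).** *Let $v,w\in V$.*

*(a) There is $x\in V$ with*
$$\operatorname{spec}\mu(x)=\operatorname{spec}\mu(w)+\operatorname{spec}\mu(v),\qquad \|x\|^2=\|w\|^2+\|v\|^2,\qquad \|x-w\|^2\le\kappa\|v\|^2 .$$

*(b) If $\mu(v)$ is central and $0\le s\le1$, there is $x\in V$ with*
$$\mu(x)=(1-s)\mu(w)+s\mu(v),\qquad \|x-w\|^2\le\kappa s\|v-w\|^2 .$$

Without the distance bound, (a) is a case of the classical convexity theorem for moment maps; see [Ki], and [OS] for real loci. When $\mathbb F=\mathbb C$ and $\mu(v)$ is central, (a) can also be obtained by the argument of [MNS]. Part (b), whose bound involves only $\|v-w\|$, is the input for Theorem A.

Theorem C applies beyond frames. For example, let $w,v$ be unit vectors in $\mathbb C^{n_1}\otimes\dots\otimes\mathbb C^{n_q}$ whose reduced density matrices have spectra $\nu,\nu'$. Applying (a) to $\sqrt{1-s}\,w$ and $\sqrt s\,v$ gives a pure state $x$ with marginal spectra $(1-s)\nu+s\nu'$ and $|\langle x,w\rangle|^2\ge1-s$.

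## 2. Proof of Theorem C

We maximize a Kempf–Ness function [KN] minus a quadratic penalty, and then extrapolate from $w$ past the maximizer. The first-order condition gives exactly the required moment. Plurisubharmonicity bounds the distance moved.

For a central tuple $c=(c_iI)$ with $c_i\in\mathbb R$, define
$$\chi(g)=\sum_i c_i\log|\det g_i|^2,\qquad \psi(z)=\inf_{g\in\mathcal G}\big(\|gz\|^2-\chi(g)\big)\in[-\infty,\infty).$$

**Lemma 1.** *We have $\psi(gz)=\psi(z)+\chi(g)$. Also $\psi(z)\le\|z\|^2$, with equality if $\mu(z)=c$. The function $\psi$ is plurisubharmonic on $\mathbb C^N$ (possibly identically $-\infty$).*

*Proof.* The transformation rule and the inequality are immediate. Suppose $\mu(z)=c$. For Hermitian $Y$, the function $t\mapsto\|e^{tY}z\|^2-2t\langle c,Y\rangle$ is convex, with derivative zero at $0$. The polar decomposition of $g$ then gives $\psi(z)=\|z\|^2$.

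Plurisubharmonicity is a case of the Kiselman–Loeb minimum principle. We prove it using the Wiener–Masani factorization theorem [WM], in the following form. If a measurable positive definite matrix function on the unit circle is bounded and has bounded inverse, then it equals $g^*g$ almost everywhere, where $g$ and $g^{-1}$ are bounded and holomorphic in the disc.

The function $\psi$ is upper semicontinuous, being an infimum of continuous functions. Let $z(\zeta)=z_0+\zeta z_1$, and let $q$ be continuous on the unit circle with $q>\psi\circ z$. By compactness there is a measurable, finitely valued $g_0(\zeta)\in\mathcal G$ with
$$\|g_0(\zeta)z(\zeta)\|^2-\chi(g_0(\zeta))<q(\zeta).$$
Factor $g_0^*g_0=g^*g$ componentwise. The function $\|g(\zeta)z(\zeta)\|^2-\chi(g(\zeta))$ is bounded and subharmonic in the disc. Its boundary values are below $q$ almost everywhere, since $gg_0^{-1}$ is unitary there. Evaluating at $0$ shows that $\psi(z_0)$ is at most the mean of $q$. Taking the infimum over $q$ gives the sub-mean inequality. ∎

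The real case of the next lemma, under hypothesis (α), is a version of the Mhaskar–Rakhmanov–Saff bound for weighted polynomials [MS].

**Lemma 2.** *Let $\varphi$ be plurisubharmonic on $\mathbb C^N$ and not identically $-\infty$ on $V$. Let $\Lambda>1$ and $D>0$. Assume one of the following:*

- *(α) $\varphi(z)\le D^2\log(1+\|z\|^2)+O(1)$ on $\mathbb C^N$;*
- *(β) $\varphi(z)\le\|z\|^2$ on $\mathbb C^N$, with equality at some $z_0\in V$ of norm $D$.*

*Then $\varphi-\Lambda\|\cdot\|^2$ attains its maximum over $V$, and every maximizer $h$ satisfies $\Lambda\|h\|^2\le\kappa D^2$.*

*Proof.* The maximum $M$ is attained, by upper semicontinuity and the growth bound. We may assume $r=\|h\|>0$. Under (β) we have $(1-\Lambda)r^2\ge M\ge(1-\Lambda)D^2$, so $r\le D$.

We use two standard facts. First, the maximum of a subharmonic function on the circle $|\zeta|^2=e^t$ is convex in $t$. Second, if a convex function lies below a smooth function and touches it at an interior point, then it is differentiable there, with the same derivative.

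*Complex case.* The function $f(t)=\max\{\varphi(z):\|z\|^2=e^t\}$ is convex. It lies below $M+\Lambda e^t$, with equality at $t=\log r^2$. Hence $f'(\log r^2)=\Lambda r^2$.

Under (α), all slopes of $f$ are at most $D^2$. Under (β), $f(t)\le e^t$ with equality at $\log D^2$, so $f'(\log r^2)\le f'(\log D^2)=D^2$.

*Real case.* Fix $0<\beta<r^2/4$. For $u\in\mathbb C^N$ with $\|u\|^2=\beta$, the function
$$\varphi_u(\zeta)=\varphi(\zeta u+\zeta^{-1}\bar u)-2\Lambda\Big(\beta+\operatorname{Re}\big(\zeta^{-2}\,\overline{u^{\mathsf T}u}\big)\Big)$$
is subharmonic on $\mathbb C\setminus\{0\}$. So $f(t)=\sup\{\varphi_u(\zeta):\|u\|^2=\beta,\ |\zeta|^2=e^t\}$ is convex.

If $|\zeta|=1$, the argument of $\varphi$ is real, and the subtracted term is $\Lambda$ times its squared norm. Thus $f(0)\le M$. Define $t_1>0$ by $\beta(e^{t_1}+2+e^{-t_1})=r^2$. Taking $u=\sqrt\beta\,h/r$ and $\zeta=e^{t_1/2}$ gives
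$$f(t_1)\ge M+2\Lambda\beta\sinh t_1>f(0)+2\Lambda\beta t_1 .$$
Therefore
$$\text{every slope of $f$ at a point $t\ge t_1$ exceeds }2\Lambda\beta. \tag{2}$$

Under (α), $f(t)\le D^2t+O(1)$ as $t\to\infty$, so $2\Lambda\beta\le D^2$. Letting $\beta\uparrow r^2/4$ gives $\Lambda r^2\le2D^2$.

Under (β), suppose that $\Lambda r^2>2D^2$. Choose
$$e^{t_0}=2\Lambda-1,\qquad \beta=\frac{D^2}{e^{t_0}+2+e^{-t_0}}=\frac{(2\Lambda-1)D^2}{4\Lambda^2}<\frac{r^2}{4}.$$
Since $r\le D$, we have $t_1\le t_0$. For $\zeta=e^{t/2+i\theta}$, put $\omega=\operatorname{Re}(e^{2i\theta}u^{\mathsf T}u)$, so that $\omega\le\beta$. Then (β) gives
$$\varphi_u(\zeta)\le\beta(e^t+e^{-t})-2\Lambda\beta+2\omega(1-\Lambda e^{-t}).$$
For $e^t\ge\Lambda$ it follows that
$$f(t)\le\beta\big(e^t-(2\Lambda-1)e^{-t}+2-2\Lambda\big).$$
Equality holds at $t_0$, as one sees by taking $u=\sqrt\beta\,z_0/D$ and $\theta=0$. Since $e^{t_0}>\Lambda$, we obtain $f'(t_0)=2\Lambda\beta$. This contradicts (2). ∎

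**Proof of C(b).** We may assume $v\ne w$ and $0<s<1$. Choose $\Lambda>1$ with $s=4\Lambda/(1+\Lambda)^2$, and take $c=\mu(v)$. By Lemma 1,
$$\varphi(z)=\psi(w+z)-\|w\|^2-2\operatorname{Re}\langle z,w\rangle$$
satisfies (β) with $z_0=v-w$. Let $h$ maximize $\varphi-\Lambda\|\cdot\|^2$ on $V$.

For a Hermitian tuple $Y$ over $\mathbb F$, replace $w+h$ by $e^{tY}(w+h)$. This changes $\psi$ by exactly $2t\langle c,Y\rangle$. Differentiating at $t=0$ gives $\langle c,Y\rangle=\operatorname{Re}\langle Y(w+h),w+\Lambda h\rangle$. Equivalently,
$$\langle c-\mu(w),Y\rangle=(1+\Lambda)\operatorname{Re}\langle Yw,h\rangle+\Lambda\langle Yh,h\rangle .$$
Put $x=w+\tau h$ with $\tau=2\Lambda/(1+\Lambda)$. Then $2\tau=s(1+\Lambda)$ and $\tau^2=s\Lambda$. Hence $\mu(x)-\mu(w)=s(c-\mu(w))$. By Lemma 2,
$$\|x-w\|^2=s\Lambda\|h\|^2\le\kappa s\|v-w\|^2. \qquad ∎$$

**Proof of C(a).** Assume $v\ne0$. Adjoin to $\mathcal G$ a factor $GL(1)$ acting on $\mathbb C^N$ by scalars. Its moment is $\|x\|^2$.

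We convert spectra into central moments by the standard device of attaching flag quivers. Let $\nu_1\ge\dots\ge\nu_p$. A self-adjoint $p\times p$ matrix $T$ has spectrum $\nu$ if and only if there are $Z_k\in\mathbb F^{k\times(k+1)}$, $1\le k<p$, such that, with $Z_0=0$,
$$Z_kZ_k^*-Z_{k-1}^*Z_{k-1}=(\nu_k-\nu_{k+1})I,\qquad T-Z_{p-1}^*Z_{p-1}=\nu_pI. \tag{3}$$
Indeed, (3) implies by induction that $Z_kZ_k^*$ has eigenvalues $\nu_j-\nu_{k+1}$, $j\le k$. Conversely, take $Z_k=[\operatorname{diag}(\sqrt{\nu_j-\nu_{k+1}})_{j\le k}\ \ 0]$ and multiply $Z_{p-1}$ on the right by a suitable unitary.

For each factor $GL(p)$ of the group, adjoin such variables $Z_k$ and new factors $GL(1),\dots,GL(p-1)$. They act by $Z_k\mapsto g_kZ_kg_{k+1}^{-1}$, where $g_p$ lies in the original factor. The moment map $\tilde\mu$ of the enlarged space $\tilde V=V\oplus V'$ consists of the left sides of (3), with $T=\mu_i(x)$. So $v$ and $w$ extend to vectors $\tilde v,\tilde w\in\tilde V$ with central moments, which are linear in $\operatorname{spec}\mu(v)$ and $\operatorname{spec}\mu(w)$.

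Define $\psi$ for the enlarged action, with $c=\tilde\mu(\tilde v)$. By Lemma 1, the function $\psi(y)-4\|y-\tilde w\|^2$ has a maximizer $y\in\tilde V$. Differentiating along $e^{tY}y$ gives
$$\langle c,Y\rangle=4\operatorname{Re}\langle Yy,y-\tilde w\rangle=\langle\tilde\mu(2y-\tilde w)-\tilde\mu(\tilde w),Y\rangle .$$
Write $y=(w+h,y')$. By (3), the vector $x=w+2h$ has the required spectra and norm.

It remains to bound $h$. It maximizes $\varphi-4\|\cdot\|^2$ on $V$, where $\varphi(z)=\psi(w+z,y')$. Put $t=1+\|w+z\|$. The scalar factor $GL(1)$ acts trivially on $V'$, so
$$\varphi(z)=\psi\big((w+z)/t,\,y'\big)+\|v\|^2\log t^2\le1+\|y'\|^2+\|v\|^2\log t^2 .$$
Thus (α) holds with $D=\|v\|$, and $\|x-w\|^2=4\|h\|^2\le\kappa\|v\|^2$. ∎

## 3. Proof of Theorem B

Once Theorem C(a) is available over both fields, the deduction runs as in [MNS]. The use of Naimark complements goes back to [CC].

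**Claim.** *Let $U\in\mathcal F(I,b)$, let $a\in[0,1]^n$ have sum $d$, and let $\eta>0$. Suppose that $b_j\le(1+\eta)a_j$ and $1-b_j\le(1+\eta)(1-a_j)$ for all $j$. Then some $G\in\mathcal F(I,a)$ satisfies $\|U-G\|^2\le\kappa\eta\min(d,n-d)$.*

Put $t=(1+\eta)^{-1/2}$. The vector $c=(a-t^2b)/(1-t^2)$ lies in $[0,1]^n$ and has sum $d$. By Schur–Horn there is $U'\in\mathcal F(I,c)$.

The group $GL(d)\times GL(1)^n$ acts by left multiplication and column scaling, with $\mu(X)=(XX^*,\operatorname{diag}X^*X)$. Apply C(a) to $w=tU$ and $v=\sqrt{1-t^2}\,U'$. We obtain $G\in\mathcal F(I,a)$ with
$$t\|G-U\|^2+(1-t)^2d=\|G-tU\|^2\le\kappa(1-t^2)d .$$
Hence $\|G-U\|^2\le\kappa\eta d$.

The hypotheses are unchanged if we replace $U$ by a Naimark complement, that is, a matrix whose rows complete those of $U$ to an orthonormal basis, and replace $a,b$ by $1-a,1-b$. The squared distance between two Parseval frames, minimized over left unitaries, is $2\sum_i(1-\cos\theta_i)$. Here the $\theta_i$ are the principal angles between their row spaces. Orthogonal complements have the same nonzero principal angles, so the bound $\kappa\eta(n-d)$ also holds. This proves the claim.

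Now assume (1). Put $R=(FF^*)^{1/2}$, $U=R^{-1}F$ and $\varepsilon'=2\varepsilon/(1-\varepsilon)$. The squared column norms of $U$ differ from $d/n$ by at most $\varepsilon'd/n$. If $n=d$, take $G=U$. Otherwise apply the claim with $\eta=\varepsilon'd/\min(d,n-d)$. In both cases $\|U-G\|^2\le\kappa\varepsilon'd$, and so
$$\|F-G\|^2=\|R-I\|^2+\|R^{1/2}(U-G)\|^2\le\varepsilon^2d+\kappa\varepsilon'\sqrt{1+\varepsilon}\,d .$$
This is less than $8\varepsilon d$ for $\varepsilon\le1/3$. For $\varepsilon>1/3$, one of $\pm G$ has squared distance at most $\|F\|^2+d\le(2+\varepsilon)d\le7\varepsilon d$ from $F$. ∎

## 4. A stable Schur–Horn theorem

Let $\mathcal O$ be the set of self-adjoint matrices in $\mathbb F^{n\times n}$ with a fixed spectrum, whose distinct values are $\lambda_1>\dots>\lambda_m>\lambda_{m+1}=0$. Put $\gamma_k=\lambda_k-\lambda_{k+1}$.

For $B\in\mathcal O$, let $P_k(B)$ be its spectral projection for $[\lambda_k,\infty)$, and let $d_k$ be the rank of this projection. Then $B=\sum_{k\le m}\gamma_kP_k(B)$. We use the metric
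$$\varrho(A,B)^2=\sum_{k=1}^m\gamma_k\|P_k(A)-P_k(B)\|^2 .$$

**Proposition 3.** *Let $A\in\mathcal O$, and let $a$ be the diagonal of some member of $\mathcal O$. There is $B\in\mathcal O$ with $\operatorname{diag}B=a$ and*
$$\varrho(A,B)^2\le Cm^{34}\|\operatorname{diag}A-a\|_1 .$$

In particular, any projection $P$ is within squared distance $C\|\operatorname{diag}P-a\|_1$ of a projection of the same rank with any feasible diagonal $a$.

The proof has three steps. We first solve the problem in the convex hull of $\mathcal O$. We then approximate that solution by an average of a few points of $\mathcal O$, their number depending only on $m$. Finally, Theorem C(b) replaces the average by a single point. This halves the error, and we iterate.

Write $P_k=P_k(A)$. We repeatedly use the following facts about projections $P,Q$ of equal rank. First,
$$\|P-Q\|^2=2\|(I-Q)P\|^2=2\operatorname{tr}\big((I-Q)P\big).$$
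Second, there is a partial isometry $W$ from $\operatorname{ran}P$ onto $\operatorname{ran}Q$ such that
$$\begin{aligned}\|(W-I)\xi\|&\le\sqrt2\,\|(I-Q)\xi\|&&(\xi\in\operatorname{ran}P),\\ \|(W^*-I)\xi\|&\le\sqrt2\,\|(I-P)\xi\|&&(\xi\in\operatorname{ran}Q).\end{aligned} \tag{4}$$
To construct $W$, map the principal vectors of one subspace to those of the other, and use $1-\cos\theta\le\sin^2\theta$ on $[0,\pi/2]$.

### 4.1 Realizing an average

**Lemma 4.** *Given $B_1,\dots,B_L\in\mathcal O$ and a probability vector $p$, there is $B\in\mathcal O$ with*
$$\operatorname{diag}B=\sum_rp_r\operatorname{diag}B_r,\qquad \varrho(A,B)^2\le180\,m^4L^4\sum_rp_r\,\varrho(A,B_r)^2 .$$

*Proof.* Put $H_k=\operatorname{ran}P_k$, so that $H_{m+1}=\mathbb F^n$. Let $V=\bigoplus_{k\le m}\operatorname{Hom}(H_k,H_{k+1})$. The group $\prod_{k\le m}GL(d_k)\times GL(1)^n$ acts by change of basis, with diagonal matrices on $H_{m+1}$. The moment map has components $X_{k-1}X_{k-1}^*-X_k^*X_k$ and $\operatorname{diag}X_mX_m^*$, where $X_0=0$.

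Call $X\in V$ a *chain* if
$$X_k^*X_k-X_{k-1}X_{k-1}^*=\gamma_kI\qquad(1\le k\le m).$$
Chains have central moments. For a chain, put $A_l(X)=X_{l-1}X_{l-1}^*+\lambda_lI$ on $H_l$. For $l\le m$ this equals $X_l^*X_l+\lambda_{l+1}I$, so $X_lA_l(X)=A_{l+1}(X)X_l$. By induction, $A_l(X)$ has eigenvalues $\lambda_1,\dots,\lambda_l$, with the same multiplicities as in $A$. In particular $B(X):=X_mX_m^*$ lies in $\mathcal O$.

The maps $X_k^0=(A-\lambda_{k+1}I)_+^{1/2}|_{H_k}$ form a chain with $B(X^0)=A$.

*Step 1: every $B\in\mathcal O$ equals $B(X)$ for a chain $X$ with $\|X-X^0\|^2\le9m^2\varrho(A,B)^2$.*

Let $Q_k=P_k(B)$. Choose $W_k$ as in (4) for the pair $P_k,Q_k$, with $W_{m+1}=I$. Set
$$X_k=W_{k+1}^*(B-\lambda_{k+1}I)_+^{1/2}W_k.$$
This is a chain with $B(X)=B$. The numbers $c_{kl}=\sqrt{\lambda_l-\lambda_{k+1}}-\sqrt{\lambda_{l+1}-\lambda_{k+1}}$ lie in $[0,\sqrt{\gamma_l}]$, and
$$W_{k+1}(X_k-X_k^0)=\sum_{l\le k}c_{kl}\big[Q_l(W_k-I)+(Q_l-P_l)+(I-W_{k+1})P_l\big].$$
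By (4) and the nesting of the projections, each of the three terms in brackets has norm at most $\|P_l-Q_l\|$. Cauchy–Schwarz gives $\|X_k-X_k^0\|\le3\sqrt m\,\varrho(A,B)$, which proves Step 1.

*Step 2: every chain $X$ satisfies $\varrho(A,B(X))^2\le2m^2\|X-X^0\|^2$.*

Fix $k\le m$. For $l\ge k$, let $P^l$ and $Q^l$ be the spectral projections of $A_l(X^0)$ and $A_l(X)$ for $[\lambda_k,\infty)$. Put $e_l=\|(I-Q^l)P^l\|$, so that $e_k=0$. The intertwining relations give
$$(I-Q^{l+1})P^{l+1}X_l^0=(I-Q^{l+1})(X_l^0-X_l)P^l+X_l(I-Q^l)P^l .$$
The left side has norm at least $\sqrt{\lambda_k-\lambda_{l+1}}\,e_{l+1}$. The last term has norm at most $\sqrt{\lambda_k-\lambda_{l+1}}\,e_l$. Hence
$$e_{l+1}\le e_l+\gamma_k^{-1/2}\|X_l-X_l^0\|.$$
It follows that $\gamma_k\|P_k-P_k(B(X))\|^2=2\gamma_ke_{m+1}^2\le2m\|X-X^0\|^2$. Summing over $k$ proves Step 2.

*Step 3: merging.* Let $X,X'$ be chains carrying weights $p\ge q>0$. Theorem C(b), with $s=q/(p+q)$, gives a chain $Z$ whose moment is the weighted average of theirs, with $\|Z-X\|^2\le2s\|X'-X\|^2$. The triangle inequality gives
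$$\sqrt{p+q}\,\|Z-X^0\|\le2\sqrt{2p}\,\|X-X^0\|+\sqrt{2q}\,\|X'-X^0\| .$$
By Cauchy–Schwarz,
$$(p+q)\|Z-X^0\|^2\le10\big(p\|X-X^0\|^2+q\|X'-X^0\|^2\big).$$

Lift the $B_r$ to chains by Step 1, and merge them in pairs for $\lceil\log_2L\rceil$ rounds. The weighted sum of squared distances to $X^0$ grows by a factor of at most $10^{\lceil\log_2L\rceil}\le10L^4$. Now apply Step 2 to the final chain. ∎

### 4.2 The convex relaxation

**Lemma 5.** *In the setting of Proposition 3, put $\delta=\|\operatorname{diag}A-a\|_1$. There is a self-adjoint $R$ with*
$$\operatorname{diag}R=a,\qquad \operatorname{spec}R\prec\operatorname{spec}A,\qquad \operatorname{tr}\big((A-R)P_k\big)\le2m\delta\quad(1\le k\le m).$$

*Proof.* First consider one projection $P$ with diagonal $b$, and a vector $a'\in[0,1]^n$ with the same sum. Put
$$t_j=\begin{cases}(b_j-a'_j)/b_j&\text{if }a'_j<b_j,\\ (a'_j-b_j)/(1-b_j)&\text{if }a'_j>b_j,\\ 0&\text{otherwise.}\end{cases}$$
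Let $M=\operatorname{diag}(\sqrt{1-t_j})$, $M'=\operatorname{diag}(t_j\mathbf 1_{a'_j>b_j})$ and $R'=MPM+M'$. Then $0\le R'\le I$ and $\operatorname{diag}R'=a'$. Since $(M_{ii}-M_{jj})^2\le t_i+t_j$,
$$\operatorname{tr}\big(MPM(I-P)\big)=\tfrac12\sum_{i\ne j}|P_{ij}|^2(M_{ii}-M_{jj})^2\le\sum_jt_jb_j(1-b_j)\le\|a'-b\|_1 .$$
Also $\operatorname{tr}(M'(I-P))=\frac12\|a'-b\|_1$. As $\operatorname{tr}R'=\operatorname{tr}P$, we obtain
$$\operatorname{tr}\big(R'(I-P)\big)=\operatorname{tr}\big((I-R')P\big)\le2\|a'-b\|_1. \tag{5}$$

Next we divide the error among the projections $P_l$. Choose $A^\circ\in\mathcal O$ with diagonal $a$, and put $z_{lj}=\gamma_l(P_l(A^\circ)-P_l)_{jj}$. This $m\times n$ matrix has row sums $0$ and column sums $a_j-A_{jj}$.

Regard $z_{lj}$ as a signed flow from row vertex $l$ to column vertex $j$, and cancel directed cycles until none remains. The resulting matrix $z'$ has the same row and column sums, and each $z'_{lj}$ lies between $0$ and $z_{lj}$. It decomposes into simple paths of total weight $\delta/2$. Each path uses at most two edges at a given row vertex, so $\sum_j|z'_{lj}|\le\delta$ for every $l$.

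Thus $a^l=\operatorname{diag}P_l+(z'_{lj})_j/\gamma_l$ lies in $[0,1]^n$, has sum $d_l$, and satisfies $\|a^l-\operatorname{diag}P_l\|_1\le\delta/\gamma_l$. Moreover $\sum_l\gamma_la^l=a$.

Construct $R_l$ from $P_l$ and $a^l$ as above, and set $R=\sum_l\gamma_lR_l$. Its diagonal is $a$. The sum of its $i$ largest eigenvalues is at most $\sum_l\gamma_l\min(i,d_l)$, which gives the majorization. Finally,
$$\operatorname{tr}\big((P_l-R_l)P_k\big)=\begin{cases}\operatorname{tr}(R_l(I-P_k))&\text{if }l\le k,\\ \operatorname{tr}((I-R_l)P_k)&\text{if }l\ge k.\end{cases}$$
By nesting and (5), both expressions are at most $2\delta/\gamma_l$. Multiply by $\gamma_l$ and sum over $l$. ∎

### 4.3 Sampling

The next lemma is a stratified form of Maurey's empirical method. The number of samples does not depend on $n$.

**Lemma 6.** *Let $R$ be self-adjoint with $\operatorname{spec}R\prec\operatorname{spec}A$, and put $T=\|\operatorname{spec}A-\operatorname{spec}R\|_1$. For each integer $N\ge1$ there is a random convex combination $\tilde R=\sum_rp_rB_r$ of at most $2mN$ members of $\mathcal O$ such that*
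$$\mathbb E\tilde R=R,\qquad \mathbb E\|\operatorname{diag}(\tilde R-R)\|_1\le14\,mT/\sqrt N .$$

*Proof.* We may assume $T>0$. Write $\operatorname{spec}A=(\alpha_i)$ and $R=\sum_ir_iu_iu_i^*$, with $(r_i)$ nonincreasing and $(u_i)$ orthonormal. Put
$$x_i=\alpha_i-r_i,\qquad A'=\sum_i\alpha_iu_iu_i^*\in\mathcal O.$$

*A fractional matching.* Partition $[0,T/2]$ into consecutive intervals whose lengths are the positive $x_i$, in order of index. Partition it a second time using the lengths $|x_j|$ of the negative $x_j$. For $x_i>0>x_j$, let $t_{ij}$ be the length of the overlap of the corresponding intervals. Call $ij$ an *edge* if $t_{ij}>0$.

The partial sums of $x$ are nonnegative, so every edge has $i<j$. Hence $\alpha_i>r_i\ge r_j>\alpha_j$, and $\alpha_i-\alpha_j\ge x_i+|x_j|$. Give the edge $ij$ the weight $t_{ij}/(\alpha_i-\alpha_j)$. The total weight at each index is then at most $1$.

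*Grouping the indices.* Call $(\alpha_i,\alpha_j)$ the *type* of the edge $ij$. As we move along $[0,T/2]$, each coordinate of the type changes at most $m-1$ times. So there are at most $2m-1$ types, and at most $2m-2$ indices meet edges of more than one type. Make each such index a singleton *cell*.

Sort the remaining indices with $x_i\ne0$ by sign and type. Within each class, start with singleton cells and merge two cells of total weight less than $1/2$ for as long as this is possible. Every cell then has weight at most $1$.

Call a cell *heavy* if it has a single type and weight at least $1/2$. At most $(2m-2)+2(2m-1)\le6m$ cells are not heavy. On each cell $\sigma$, the value $\alpha_i=:\alpha_\sigma$ is constant. Put $x_\sigma=\sum_{i\in\sigma}x_i$.

*A random member of $\mathcal O$.* Contracting the cells gives a fractional matching in a bipartite graph. By integrality of the bipartite matching polytope, there is a random matching of cells that contains each edge with probability equal to its weight. Put $\beta_\sigma=\alpha_{\sigma'}-\alpha_\sigma$ if $\sigma$ is matched to $\sigma'$, and $\beta_\sigma=0$ if $\sigma$ is unmatched. Then
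$$\mathbb E\beta_\sigma=-x_\sigma,\qquad \mathbb E|\beta_\sigma|=|x_\sigma|,\qquad |\beta_\sigma|\le2|x_\sigma|\ \text{ if $\sigma$ is heavy}.$$

Take independent uniform signs $\epsilon_i$, independent of the matching, and set
$$u_\sigma=\sum_{i\in\sigma}\epsilon_i\sqrt{x_i/x_\sigma}\;u_i,\qquad B=A'+\sum_\sigma\beta_\sigma u_\sigma u_\sigma^* .$$
The $u_\sigma$ are orthonormal eigenvectors of $A'$, and $B$ is obtained by exchanging the eigenvalues of matched pairs. Thus $B\in\mathcal O$. Also
$$\mathbb EB=A'-\sum_ix_iu_iu_i^*=R.$$

*Stratification.* The random variable $\omega=\max_\sigma|\beta_\sigma|$ takes at most $2m$ values $y$. Let $\pi_y>0$ be their probabilities. Then
$$\sum_y\pi_y\,y=\mathbb E\omega\le\sum_\sigma|x_\sigma|=T.$$
For each $y$, take $N$ samples of $B$ conditioned on $\omega=y$, all samples being independent. Give each the weight $\pi_y/N$. Their weighted sum $\tilde R$ has mean $R$.

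Put $s_\sigma^2=\sum_y\pi_y^2\,\mathbb E[\beta_\sigma^2\mid\omega=y]$. Then $s_\sigma\le\sum_y\pi_yy\le T$ for every cell, and $s_\sigma\le2|x_\sigma|$ for heavy cells. Hence $\sum_\sigma s_\sigma\le(6m+2)T$.

A real or complex Rademacher sum $\xi$ satisfies $\mathbb E|\xi|^4\le3(\mathbb E|\xi|^2)^2$. Combining this with Minkowski's inequality and the independence of the signs gives
$$\begin{aligned}\big(N\operatorname{Var}\tilde R_{jj}\big)^{1/2}&\le\Big(\sum_y\pi_y^2\,\mathbb E\Big[\Big(\sum_\sigma\beta_\sigma|u_\sigma(j)|^2\Big)^2\ \Big|\ \omega=y\Big]\Big)^{1/2}\\&\le\sqrt3\sum_\sigma s_\sigma\,\mathbb E|u_\sigma(j)|^2 .\end{aligned}$$
Sum over $j$, using $\|u_\sigma\|=1$ and $\sqrt3\,(6m+2)\le14m$. ∎

### 4.4 Proof of Proposition 3

Assume $\delta=\|\operatorname{diag}A-a\|_1>0$. Take $R$ from Lemma 5, and use the notation of Lemma 6.

Put $\tau_k=\sum_{i\le d_k}x_i$, with $d_0=0$, so that $\tau_0=\tau_{m+1}=0$. Ky Fan's maximum principle gives
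$$\tau_k\le\operatorname{tr}((A-R)P_k)\le2m\delta.$$
On the block $d_{k-1}<i\le d_k$, the sequence $x_i$ is nondecreasing. The partial sums of $x$ therefore first fall and then rise on this block, and they stay nonnegative. So the block contributes at most $\tau_{k-1}+\tau_k$ to $T$. Hence $T\le4m^2\delta$.

Consider the affine function $\ell(Z)=\sum_{k\le m}\operatorname{tr}((A-Z)P_k)$. For $B\in\mathcal O$,
$$\ell(B)=\sum_{k,l\le m}\gamma_l\big(\min(d_k,d_l)-\operatorname{tr}(P_l(B)P_k)\big).$$
Every term is nonnegative, and the terms with $k=l$ sum to $\frac12\varrho(A,B)^2$. Since $\mathbb E\tilde R=R$, it follows that
$$\mathbb E\sum_rp_r\,\varrho(A,B_r)^2\le2\ell(R)\le4m^2\delta .$$

Choose $N=(336m^3)^2$. Lemma 6 then gives $\mathbb E\|\operatorname{diag}\tilde R-a\|_1\le\delta/6$. By Markov's inequality, with probability at least $1/3$ we have both
$$\|\operatorname{diag}\tilde R-a\|_1\le\delta/2\qquad\text{and}\qquad\sum_rp_r\,\varrho(A,B_r)^2\le12m^2\delta .$$
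Fix such an outcome and apply Lemma 4, with $L\le2\cdot336^2m^7$. We obtain $A^{(1)}\in\mathcal O$ with
$$\|\operatorname{diag}A^{(1)}-a\|_1\le\delta/2,\qquad \varrho(A,A^{(1)})^2\le Cm^{34}\delta .$$

Repeat the construction starting from $A^{(1)}$, and so on, stopping if the error vanishes. The step lengths are at most $(Cm^{34}\delta)^{1/2}2^{-i/2}$ for $i=0,1,\dots$. The sequence therefore converges in the compact space $\mathcal O$. Its limit has diagonal $a$ and lies within the required distance of $A$. ∎

## 5. Proof of Theorem A

**Part 1.** By appending zero columns to $F$ and zeros to $a$, we may assume $n>d$. The added columns vanish in every solution.

Write $F=(FF^*)^{1/2}U$ with $UU^*=I$, and put $F'=S^{1/2}U$. The Powers–Størmer inequality [PS] states that $\|X^{1/2}-Y^{1/2}\|^2\le\|X-Y\|_1$ for $X,Y\ge0$. It gives $\|F-F'\|^2\le\operatorname{err}(F)$.

Let $A=F'^*F'$. Since $A-F^*F=U^*(S-FF^*)U$, we have $\|\operatorname{diag}A-a\|_1\le\operatorname{err}(F)$. The Gram matrix of any member of $\mathcal F(S,a)$ has diagonal $a$ and the same spectrum as $A$. So Proposition 3 gives an isospectral $B$ with diagonal $a$ and $\varrho(A,B)^2\le Cm^{34}\operatorname{err}(F)$.

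Let $E_k$ and $E'_k$ be the eigenprojections of $A$ and $B$ for $\lambda_k$, $k\le m+1$. The sum of the partial isometries (4) for the pairs $E_k,E_k'$ is a unitary $W$ with $WAW^*=B$. Then $G=F'W^*$ lies in $\mathcal F(S,a)$. Using $E_k=P_k-P_{k-1}$ with $P_0=0$, we get
$$\begin{aligned}\|G-F'\|^2&=\sum_{k\le m}\lambda_k\|(W-I)E_k\|^2\le\sum_{k\le m}\lambda_k\|E_k-E_k'\|^2\\&\le4\sum_{k\le m}\lambda_k\|P_k(A)-P_k(B)\|^2\le4\,\Gamma(S)\,\varrho(A,B)^2 .\end{aligned}$$
The triangle inequality completes part 1.

**Part 2.** Conjugate $S$ so that $S$ and $FF^*$ are diagonal in a common orthonormal basis, both with nonincreasing entries. Then $\|FF^*-S\|_1=\|\operatorname{spec}FF^*-\operatorname{spec}S\|_1$.

Construct $F',A,B,G$ as in part 1. Multiplying $G$ on the left by a unitary $\Omega$ preserves its column norms and the spectrum of $GG^*$. Polar decomposition gives $\|GF'^*\|_1=\|B^{1/2}A^{1/2}\|_1$. Therefore
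$$\min_\Omega\|F'-\Omega G\|^2=\operatorname{tr}A+\operatorname{tr}B-2\|B^{1/2}A^{1/2}\|_1\le\|A^{1/2}-B^{1/2}\|^2\le m\,\varrho(A,B)^2 .$$
The last step uses $\sqrt{\lambda_k}-\sqrt{\lambda_{k+1}}\le\sqrt{\gamma_k}$ and Cauchy–Schwarz. This proves part 2.

**Part 3.** Take $n=d+1$ and $a=(\operatorname{spec}S,0)$. Let $G_0$ have columns $\sqrt{a_j}\,v_j$ for $j\le d$, followed by a zero column, where $(v_j)$ is a corresponding orthonormal eigenbasis of $S$.

Choose indices $j_1,\dots,j_{m+1}$ with $a_{j_k}=\lambda_k$. Let $J$ be the real skew-symmetric matrix whose only nonzero entries are
$$J_{j_kj_{k+1}}=-J_{j_{k+1}j_k}=\gamma_k^{-1/2}\qquad(1\le k\le m).$$
Put $F=G_0e^{\theta J}$. Then $FF^*=S$, and as $\theta\downarrow0$,
$$\|f_j\|^2=a_j+\theta^2\sum_i(a_i-a_j)J_{ij}^2+O(\theta^3).$$
The coefficient of $\theta^2$ is $-1$ at $j_1$, is $1$ at $j_{m+1}$, and is $0$ elsewhere. Thus $\operatorname{err}(F)=2\theta^2+O(\theta^3)$.

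Let $G\in\mathcal F(S,a)$. Then $G^*G$ has diagonal $a$, and $\|G^*G\|=\|S\|=\|a\|$. So $G^*G$ is diagonal, and the columns of $G$ satisfy $Sg_j=a_jg_j$. In particular $g_{j_{k+1}}\perp v_{j_k}$. On the other hand,
$$\langle f_{j_{k+1}},v_{j_k}\rangle=\theta\sqrt{\lambda_k/\gamma_k}+O(\theta^2).$$
Hence $\|F-G\|^2\ge\Gamma(S)\theta^2-O(\theta^3)$, uniformly in $G$. Letting $\theta\downarrow0$ gives $K(S)\ge\Gamma(S)/2$. ∎

**What remains open.** The absolute constant and the powers of $m$ in Theorem A are large, and I have not tried to optimize them. I do not know whether $K(S)\le C\,\Gamma(S)$ holds for all $S$, or whether Theorem C holds over $\mathbb R$ with $\kappa=1$. The proofs use global maximizers and do not give an efficient algorithm.

## References

[CC] J. Cahill, P. G. Casazza, The Paulsen problem in operator theory, *Oper. Matrices* 7 (2013), 117–130.

[CL] H. Chen, Y. Li, On the continuity of Schur–Horn mapping, arXiv:2407.00701.

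[HM] L. Hamilton, A. Moitra, The Paulsen problem made simple, *Israel J. Math.* 246 (2021), 299–313.

[Ki] F. Kirwan, Convexity properties of the moment mapping, III, *Invent. Math.* 77 (1984), 547–552.

[KLLR] T. C. Kwok, L. C. Lau, Y. T. Lee, A. Ramachandran, The Paulsen problem, continuous operator scaling, and smoothed analysis, *STOC* 2018, 182–189.

[KN] G. Kempf, L. Ness, The length of vectors in representation spaces, *Lecture Notes in Math.* 732 (1979), 233–243.

[MNS] D. G. Mixon, T. Needham, C. Shonkwiler, Optimal bounds for the complex Paulsen problem, arXiv:2612.11269.

[MRS] P. G. Massey, N. B. Rios, D. Stojanoff, Generalized frame operator distance problems, arXiv:1812.10365.

[MS] H. N. Mhaskar, E. B. Saff, Where does the sup norm of a weighted polynomial live?, *Constr. Approx.* 1 (1985), 71–91.

[OS] L. O'Shea, R. Sjamaar, Moment maps and Riemannian symmetric pairs, *Math. Ann.* 317 (2000), 415–457.

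[PS] R. T. Powers, E. Størmer, Free states of the canonical anticommutation relations, *Comm. Math. Phys.* 16 (1970), 1–33.

[R] A. Ramachandran, *Geodesic Convex Analysis of Group Scaling for the Paulsen Problem and the Tensor Normal Model*, Ph.D. thesis, University of Waterloo, 2021.

[RL] A. Ramachandran, L. C. Lau, Optimal bounds for Tyler's M-estimator for elliptical distributions, *Proc. Mach. Learn. Res.* 313 (2026), Section 7.

[T] T.-Y. Tam, Path lifting for the Schur–Horn map, arXiv:2612.03004.

[WM] N. Wiener, P. Masani, The prediction theory of multivariate stochastic processes, I, *Acta Math.* 98 (1957), 111–150.
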